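\documentclass[notitlepage]{article}
\usepackage{amsmath,amssymb}

\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{Integrable and nonintegrable Euler--Poincar\'e--Suslov equations
on symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Euler--Poincar\'e--Suslov equations on compact Lie algebras with
constraints and metrics adapted to a symmetric pair. The integrable case of
Fedorov, Kozlov and Jovanovi\'c requires restrictions on the dimensions, on the
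signature and on the values of the integrals. We drop these restrictions and
find all constraints for which the equations are integrable by quadratures for
a set of adapted metrics of positive measure. The resulting systems are
integrable for every adapted metric. They are direct products of Manakov tops
and of systems that become linear after a time substitution. We also answer the
corresponding question for an arbitrary invariant constraint subspace, and we
give a criterion for chaos when the blocks are two-dimensional.
\end{abstract}

\section{Introduction}

This paper concerns nonholonomic geodesic flows on a compact Lie group for which
both the metric and the constraints are left-invariant. Such a flow reduces to
the Euler--Poincar\'e--Suslov equations on the Lie algebra $G$, which go back to
Kozlov \cite{Koz} and Koiller \cite{Koi}. Fedorov and Kozlov \cite{FK} solved
them for an $n$-dimensional version of the Suslov rigid body. The reconstruction
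of that motion was studied by Zenkov and Bloch \cite{ZB}.

Jovanovi\'c \cite{Jo} placed this example in a family attached to a symmetric
pair $G=H+V$. The constraint subspace is $D=U+W_1+\dots+W_n$, where $U\subset H$
and the blocks $W_k$ lie in $V$. The metric is given by an operator equal to
$s\cdot Id$ on $U$ and to $s\cdot Id+B_k$ on $W_k$. He found a quadratic integral
for every block, and he proved that the motion takes place on tori, with
\begin{equation}\label{tori}
\dot\varphi_i=\omega_i\,\Phi(\varphi_1,\dots,\varphi_g),\qquad \Phi\ne0,
\end{equation}
under four assumptions: $\dim U=1$, $\dim W_k\le2$, the $B_k$ are positive
definite, and the integral $\langle\xi,\xi\rangle$ is large compared with the
others. (A block on which $U$ acts trivially is exempt.) The same statement is
Theorem 2.1 of the survey \cite{FJ}. We know of no later extension; the recent
work \cite{BAB,JSV} deals with Hamiltonian, sub-Riemannian flows. Our aim is to
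decide, with none of the four assumptions, which constraints of this family give
integrable systems.

The results and the plan of the paper are as follows.

In section 2 we fix a notion of integrability by quadratures. It includes the
Jacobi theorem and the Liouville theorem, and it allows time substitutions.

In section 3 we treat an arbitrary subspace $D$. The equations are integrable for
all metrics preserving $D$ if the three-form $\langle[x,y],z\rangle$ is
decomposable on $D$. Otherwise almost every metric is nonintegrable.

The main result, Theorem \ref{main}, is stated in section 4. It lists all the
constraints of Jovanovi\'c's family that are integrable for every adapted metric,
and says that for each of the other constraints almost every adapted metric is
nonintegrable. The positive half is proved in section 5. There we show, in
particular, that of the four assumptions the first alone is enough, and we
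describe almost all trajectories. The negative half is proved in section 6.

In section 7 we keep the second and third assumptions and let $\dim U$ be
arbitrary. For each individual metric we then either integrate the system or find
a horseshoe.

Outside section 7, nonintegrability is meant in the sense of section 2, and we do
not describe the null set of exceptional metrics. We consider only the reduced
equations, not the reconstruction on the group.

\section{Integration by quadratures}

A rational vector field $X$ on $\C^N$ is called {\it integrable} (by quadratures)
if there are rational one-forms $\theta_1,\dots,\theta_{N-1}$ such that
\begin{equation}\label{quad}
\theta_k(X)=0,\qquad \Theta_k=\theta_1\wedge\dots\wedge\theta_k\ne0,\qquad
d\Theta_k=0,\qquad k=1,\dots,N-1.
\end{equation}
Then $\theta_k$ is closed on the leaves of $\theta_1=\dots=\theta_{k-1}=0$. Thus
$N-1$ successive quadratures give the trajectories, and one more gives the time.
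This is a {\it solvable structure} \cite{BH} with rational coefficients. Real
polynomial fields are always complexified. The zero field is integrable.

\begin{example}\label{methods}{\rm
The definition covers the usual methods.

{\bf 1.} If $X\neq0$ has $N-2$ independent rational integrals $F_k$ and a rational
invariant volume form $\mu$ (the Jacobi theorem), take $\theta_k=dF_k$ and
$\Theta_{N-1}=i_X\mu$.

{\bf 2.} Let $X=X_1,\dots,X_p$ be independent commuting rational fields with $N-p$
independent common rational integrals $F_k$ (see \cite{Bo}). Take the $dF_k$,
followed by forms dual to $X_2,\dots,X_p$. This includes Hamiltonian systems with
a complete involutive set of polynomial integrals.

{\bf 3.} Integrability is not affected by a birational change of coordinates, or
by multiplying $X$ by a nonzero rational function.

{\bf 4.} A direct product of integrable fields $X,X'$ is integrable. Take the
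forms $\theta_k$, $\theta'_k$ and $\tau-\tau'$, where $\tau(X)=\tau'(X')=1$. The
last product is closed because $\Theta_{N-1}\wedge\tau$ has top degree on its
factor. (If $X'=0$, add the differentials of its coordinates instead.) In the same
way one may add an equation $\dot\varphi=f(x)$, using the form $d\varphi-f\tau$.
}\end{example}

\begin{lemma}\label{limit}
Let $X_p$ be a polynomial vector field depending polynomially on $p\in\C^m$. Let
$\Sigma_d$ be the set of $p$ for which (\ref{quad}) has a solution
$\Theta_k=P_k/Q_k$, with polynomial forms $P_k$ and polynomials $Q_k$ of degree at
most $d$. Then $\Sigma_d$ is algebraic. Hence either $X_p$ is integrable for all
$p\in\C^m$, or the integrable values of $p$ lie in a countable union of proper
algebraic subsets. In the second case almost all real $p$ are nonintegrable.
\end{lemma}

\pf For nonzero $P_k,Q_k$, conditions (\ref{quad}) amount to
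$$
Q_k\,dP_k=dQ_k\wedge P_k,\qquad i_{X_p}P_{N-1}=0,
$$
together with the Pl\"ucker relations saying that $P_1,\dots,P_{N-1}$ define a
flag. These equations are homogeneous in the coefficients of each $P_k$ and each
$Q_k$. They define a closed subset of the product of $\C^m$ with projective
spaces, and its projection $\Sigma_d$ to $\C^m$ is closed. \qed

\begin{remark}{\rm
Our vector fields will be homogeneous. If $P_k,Q_k$ are convergent power series at
the origin satisfying the above equations, then their lowest homogeneous parts
satisfy them too. So our negative results also exclude integration by
real-analytic integrals and symmetries.
}\end{remark}

A linear differential system is called {\it solvable} if the identity component of
its differential Galois group is solvable \cite{PS}. This property passes to
subsystems, quotients and extensions. It is not affected by finite extensions of
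the coefficient field.

The next lemma belongs to the theory of Morales-Ruiz and Ramis \cite{MR}, extended
to non-Hamiltonian systems by Ayoul and Zung \cite{AZ}. It is a version of a
theorem of Casale \cite{Ca}, just as Lemma \ref{limit} is an elementary relative
of the specialization theorem of \cite{CD}. We include a proof for our definition.

\begin{lemma}\label{VE}
Let an integrable polynomial field $X$ be tangent to an ellipse
$\xi_0+\xi_1\cos\psi+\xi_2\sin\psi$ and not vanish identically on it. Then the
variational equation along the ellipse is solvable over $\C(\zeta)$,
$\zeta=e^{i\psi}$.
\end{lemma}

\pf In suitable affine coordinates the ellipse is $x_1x_2=1$, $x_3=\dots=x_N=0$.
Put $\zeta=x_1$, $y=(x_2-1/x_1,x_3,\dots,x_N)$ and write
$X=a(\zeta,y)\partial_\zeta+b(\zeta,y)\partial_y$. For large $l$ the field
$$
X_\epsilon=\zeta^l\big(a(\zeta,\epsilon y)\partial_\zeta
+\epsilon^{-1}b(\zeta,\epsilon y)\partial_y\big)
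$$
is polynomial in $\zeta,y,\epsilon$. For $\epsilon\ne0$ it is integrable, with
degrees independent of $\epsilon$. By Lemma \ref{limit}, $X_0$ is integrable. Its
trajectories are the graphs of the solutions of the normal variational equation.

The forms $\Theta_k$ of $X_0$ are closed and $i_{X_0}\Theta_k=0$. So they are
invariant under the flow of any multiple of $X_0$, and their restrictions
$\Theta_k^\zeta$ to a generic fibre $\zeta=const$ are nonzero. Let $\Psi(\zeta)$
be the fundamental matrix equal to the identity at a generic point $\zeta_0$. Then
$\Psi(\zeta)^*\Theta_k^\zeta=\Theta_k^{\zeta_0}$. This is an algebraic relation
over $\C(\zeta)$, so it also holds for $\Psi g$, for each $g$ in the Galois group.
Hence the Galois group preserves all the $\Theta_k^{\zeta_0}$.

Near a generic point of the fibre there are coordinates with
$\Theta_k^{\zeta_0}=dz_1\wedge\dots\wedge dz_k$ for all $k$. A vector field
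preserving these forms is $\sum_k a_k(z_1,\dots,z_{k-1})\partial_{z_k}$, and such
fields form a solvable Lie algebra. So the normal variational equation is
solvable. The full one is its extension by the line spanned by $X$. \qed

Most of our variational equations have periodic coefficients. By their
{\it exponents} we mean the real parts of the Floquet exponents, with
multiplicities. They depend continuously on the coefficients.

\begin{lemma}\label{floquet}
Suppose that the system
$$
\dot y=(M_1\zeta+M_0+M_{-1}\zeta^{-1}+\dots+M_{-l}\zeta^{-l})\,y,\qquad
\zeta=e^{i\lambda t},\quad\lambda>0,
$$
is solvable and that $M_1$ is diagonalizable. Let $M_0'$ be the block-diagonal part
of $M_0$ with respect to the eigenspaces of $M_1$. Then the exponents of the system
are the real parts of the eigenvalues of $M_0'$.
\end{lemma}

\pf The solutions are entire functions of $t$. So the algebraic closure of
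$\C(\zeta)$ in the Picard--Vessiot field is unramified over $\C^*$, and equals
$\C(\zeta^{1/q})$ for some $q$. Over this field the Galois group is connected and
solvable, and by the Lie--Kolchin theorem the system has a complete flag of
subsystems. The ring $\C[\zeta^{\pm1/q}]$ is principal. Therefore a gauge
transformation invertible over this ring makes the system triangular, with Laurent
polynomials $a_j$ on the diagonal. The exponents are the real parts of the constant
terms of the $a_j$.

By the formal splitting lemma \cite[\S11]{Wa}, at $\zeta=\infty$ the system is
formally equivalent to a block-diagonal one with matrix
$M_1\zeta+M_0'+O(\zeta^{-1})$. Each block is a regular singular system up to a
scalar exponential factor. Hence the composition factors over
$\C((\zeta^{-1/q}))$ are $\dot y=(m\zeta+\nu)y$, where $\nu$ runs over the
eigenvalues of $M_0'$. By the Jordan--H\"older theorem they are isomorphic, in some
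order, to the equations $\dot y=a_jy$. An isomorphism of scalar equations changes
the constant term by an element of $i\lambda\mathbb Z/q$. \qed

\section{Euler--Poincar\'e--Suslov equations}

Let $G$ be the Lie algebra of a compact connected Lie group, with an invariant
scalar product $\langle\cdot,\cdot\rangle$. Let $D\subset G$ be the constraint
subspace. Suppose that the inverse inertia operator preserves $D$, and let $A_D$ be
its restriction to $D$. The Euler--Poincar\'e--Suslov equations are then
$\dot\xi=[\xi,A_D\xi]_D$, where the subscript means orthogonal projection
\cite{Jo}. For $x,y,z\in D$ put
$$
x\times y=[x,y]_D,\qquad \Omega(x,y,z)=\langle x\times y,z\rangle .
$$
The form $\Omega$ is totally skew-symmetric. With $B=A_D-s\cdot Id$, for any $s$,
the equations read
\begin{equation}\label{EPS}
\dot\xi=\xi\times B\xi,\qquad \xi\in D.
\end{equation}
Every symmetric $B$ comes from a positive definite $A_D$ when $s$ is large. The
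flow preserves the Lebesgue measure and the functions $F=\langle\xi,\xi\rangle$ and
$\langle B\xi,\xi\rangle$. For $e\in D$ define
$$
C_ex=x\times e,\qquad R_ex=-C_e^2x=(e\times x)\times e .
$$
Thus $C_e$ is skew-symmetric and $\langle R_ex,x\rangle=|e\times x|^2$. The
orthogonal projection to a subspace $E$ is denoted by $\pr_E$.

The following lemma turns integrability into an algebraic identity.

\begin{lemma}\label{key}
Let $Y\subset D$ be a subspace with $(Y\times Y)\times Y\subset Y$. Suppose that
(\ref{EPS}) is integrable for all symmetric $B$ vanishing on $Y^\perp$. Let
$e\in Y$, and let $f,g\in Y$ be eigenvectors of $R_e$ with positive eigenvalues,
such that $g$ is orthogonal to $f$ and to $e\times f$. Then
\begin{equation}\label{identity}
(e\times f)\times g=0 .
\end{equation}
\end{lemma}

\pf We may assume that $e,f,g$ are unit vectors. Write $C=C_e$, $R_ef=\lambda^2f$
and
$$
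f(t)=e^{tC}f=f\cos\lambda t+\lambda^{-1}Cf\sin\lambda t .
$$
Let $E\subset Y$ be an $R_e$-invariant subspace orthogonal to $e$, $f$, $Cf$ and
$CE$. Take $B=\pr_{\R e}+\beta\,\pr_E$. Then $\xi=e+\rho f(t)$ is a solution for
every $\rho$, and its variational equation is $\dot z=Cz+\xi\times Bz$. Since
$\langle\dot z,e\rangle=-\langle C\xi,Bz\rangle=0$, we can restrict to $z\perp e$.
For $x=\pr_Ez$ and $y=\pr_ECz$ we obtain
\begin{equation}\label{hill}
\dot x=y+\rho\beta P(t)x,\qquad \dot y=(\beta-1)Sx+\rho\beta T(t)x,
\end{equation}
where
$$
S=R_e|_E,\qquad P(t)x=\pr_E(f(t)\times x),\qquad T(t)x=\pr_EC(f(t)\times x).
$$
The pair $(x,y)$ takes all values in $E\oplus SE$. In the system (\ref{hill}) on
$E\oplus E$, the component of $y$ in $\ker S$ is constant. So by Lemma \ref{VE} the
system (\ref{hill}) on $E\oplus E$ is solvable for all $\beta$ and $\rho\ne0$.

First take $E=\R g$. Then $P=0$, $T(t)=-\Omega(f(t),g,Cg)$, and (\ref{hill}) is the
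Mathieu equation
$$
\ddot x=(a+b\zeta+\bar b\zeta^{-1})x,\qquad a=(\beta-1)S,\quad\zeta=e^{i\lambda t}.
$$
Suppose that $T\not\equiv0$, so that $b\ne0$ when $\rho\beta\ne0$. Put
$\chi=e^{i\lambda t/2}$. In the variables $(x,\dot x/\chi)$ the equation has the
form of Lemma \ref{floquet} with respect to $\chi$, with
$$
M_1=\begin{pmatrix}0&1\\ b&0\end{pmatrix},\qquad
M_0=\begin{pmatrix}0&0\\0&-i\lambda/2\end{pmatrix},\qquad
M_0'=-\frac{i\lambda}4\,Id .
$$
So both exponents vanish. This is false for $\beta>1$ and small $\rho$. Hence
$\Omega(f(t),g,Cg)=0$. Exchanging $f$ and $g$, we also get $\Omega(g,f,Cf)=0$.
Moreover $\Omega(Cf,g,e)=\langle Cg,Cf\rangle=0$. Therefore $Cf\times g$ lies in
the $R_e$-invariant subspace
$$
Y'=Y\cap\{e,f,Cf,g,Cg\}^\perp .
$$

Next let $h\in Y'$ be a unit eigenvector of $R_e$, and take $E=\R g+\R h$. Then
$P(t)$ is $\Omega(f(t),g,h)$ times the rotation of $E$ through a right angle.
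Suppose that $P\not\equiv0$. Let $P_1,T_1$ be the coefficients of $\zeta$ in $P,T$.
The matrix $P_1$ is invertible and diagonalizable. After the substitution
$y=\tilde y+T_1P_1^{-1}x$, the system (\ref{hill}) has
$$
M_1=\rho\beta\begin{pmatrix}P_1&0\\0&0\end{pmatrix},\qquad
M_0=\begin{pmatrix}T_1P_1^{-1}&Id\\ *&-T_1P_1^{-1}\end{pmatrix}.
$$
So $M_0'$, and with it the exponents, do not depend on $\beta,\rho$ as long as
$\rho\beta\ne0$. But for $\beta>1$ and $\rho\to0$ the largest exponent tends to
$\sqrt{(\beta-1)\|S\|}$, which depends on $\beta$ because $Sg\ne0$. Hence $P=0$.
Thus $Cf\times g$ is orthogonal to every such $h$, and so it is zero. \qed

It was noticed in \cite{Jo} that (\ref{EPS}) is integrable for all metrics if
$\dim D\le4$ or if $[D,D]_D=0$. In both cases $\Omega$ is {\it decomposable}, that
is, a product of three linear forms (possibly zero). This is the only possibility.

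\begin{theorem}\label{general}
If $\Omega$ is decomposable, then (\ref{EPS}) is integrable for every $A_D$.
Otherwise it is nonintegrable for almost every $A_D$.
\end{theorem}

\pf If $\Omega\ne0$ is decomposable, then $D\times D$ spans a three-dimensional
space. So we have $\dim D-3$ linear integrals, the integral $F$ and an invariant
measure, and the Jacobi theorem applies.

By Lemma \ref{limit} it remains to show that $\Omega$ is decomposable if all $B$
are integrable. Let $\Omega\ne0$, and let $\Pi$ be spanned by an orthonormal triple
on which $\Omega$ attains its maximum $\lambda>0$. The first variation gives
$\Pi\times\Pi\subset\Pi$, hence $\Pi\times\Pi^\perp\subset\Pi^\perp$.

Let $e,f\in\Pi$ be orthonormal. Then $f=e\times f_1$ for an eigenvector
$f_1\in\Pi$ of $R_e$. The space $C_e\Pi^\perp$ is spanned by eigenvectors of $R_e$
with positive eigenvalues. So Lemma \ref{key} with $Y=D$ gives $C_fC_e=0$ on
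$\Pi^\perp$. Applying this also to $(f,e)$ and to $(e-f,e+f)$, we find
$C_e^2=C_f^2$ on $\Pi^\perp$. Hence $C_e^3=0$ there, and $C_e=0$ there by
skew-symmetry. Thus $\Pi\times\Pi^\perp=0$.

If $\Omega$ does not vanish on $\Pi^\perp$, its maximum $\lambda'$ there gives a
second space $\Pi'$ with $\Pi'\times\Pi'\subset\Pi'$. Let $e,f,g$ and $e',f',g'$ be
the maximizing triples, and let $a=e/\lambda+e'/\lambda'$. Then $f\pm f'$ are
eigenvectors of $R_a$ with eigenvalue 1, and $a\times(f+f')=g+g'$. But
$(g+g')\times(f-f')=\lambda'e'-\lambda e\ne0$, contrary to Lemma \ref{key}. So
$\Omega$ vanishes on $\Pi^\perp$ and is decomposable. \qed

\begin{corollary}
If $\dim[G,G]>3$, the Euler equations on $G$ are nonintegrable for almost every
left-invariant metric.
\end{corollary}

This is the case $D=G$. For $so(n)$, compare the classifications of algebraically
integrable diagonal metrics in \cite{AM,Ha}.

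\begin{remark}{\rm
For a left-invariant metric that does not preserve $D$, the equations take the form
$\dot\xi=[\xi+N\xi,A_D\xi]_D$ with a linear map $N:D\to D^\perp$. Lemma \ref{limit}
applies to the parameters $(A_D,N)$. So if $\Omega$ is not decomposable, almost all
of these more general metrics are nonintegrable as well.
}\end{remark}

\section{Symmetric pairs}

Let $(G,H)$ be a symmetric pair and $V=H^\perp$, so that $[H,V]\subset V$ and
$[V,V]\subset H$. Suppose that $D$ has an orthogonal decomposition
\begin{equation}\label{D}
D=U+W,\quad W=W_1+\dots+W_n,\qquad U\subset H,\quad W\subset V,\quad
U\times W_k\subset W_k .
\end{equation}
We call $A_D$ {\it adapted} if it preserves the blocks $W_k$ and equals $s\cdot Id$
on $U$. This contains the setting of \cite{Jo}, where $U$ lies in a subalgebra
$K\subset H$ and the blocks lie in mutually orthogonal $K$-submodules of $V$. The
choice $n=1$ is always allowed.

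Now $B$ vanishes on $U$ and is an arbitrary symmetric operator $B_k$ on each block.
For $\xi=u+w$, equation (\ref{EPS}) becomes
\begin{equation}\label{uw}
\dot u=w\times Bw,\qquad \dot w=u\times Bw .
\end{equation}

A subspace $Z\subset W$ is {\it invariant} if $U\times Z\subset Z$. Its orthogonal
complement in $W$ is then invariant too, and $Z\times Z'=0$ for orthogonal
invariant subspaces $Z,Z'$. Let $U_Z\subset U$ be the span of $Z\times Z$, and let
$U_k=U_{W_k}$. An element of $U$ annihilates $Z$ exactly when it is orthogonal to
$U_Z$. We call an invariant subspace $Z$ {\it round} if $\dim Z\ge2$ and, for some
$c>0$,
\begin{equation}\label{round}
(x\times y)\times z=c\,(\langle x,z\rangle y-\langle y,z\rangle x),\qquad x,y,z\in Z .
\end{equation}
Equivalently, the action of $U_Z$ on $Z$ is a homothety of $U_Z$ onto $so(Z)$.

\begin{theorem}\label{main}
Consider the following conditions on the decomposition (\ref{D}):

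{\rm (A)} for each $k$, either $\dim U_k\le1$ or $W_k$ is round;

{\rm (B)} for $j\ne k$, either $U_j\perp U_k$, or $U_j=U_k$ is a line.

\noindent If both hold, then (\ref{uw}) is integrable for every adapted metric. If
one of them fails, then the integrable adapted metrics lie in a countable union of
proper algebraic subsets. In particular, almost every adapted metric is then
nonintegrable.
\end{theorem}

The proof takes up sections 5 and 6.

\begin{example}{\rm
Fedorov and Kozlov \cite{FK} consider on $so(n)$ the constraints $\omega_{ij}=0$
for $i,j>r$. Let $2\le r\le n-2$. Here $U=so(r)$, and $W_k$ is spanned by
$E_i\wedge E_{r+k}$, $i\le r$. All blocks are round, with $U_k=U$. So for $r\ge3$
almost every adapted metric is nonintegrable. For $r=2$ we may merge the blocks,
and we get integrability whenever $E_1\wedge E_2$ is an eigenvector of $A_D$. By
Theorem \ref{general} this last condition cannot simply be omitted.
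}\end{example}

\begin{example}{\rm
Let $(G,H)$ be an irreducible symmetric pair of compact type, and take $U=H$,
$W_1=V$. For $s=0$, (\ref{uw}) is the reduced normal geodesic flow of a
left-invariant sub-Riemannian metric on the distribution $V$. It is integrable for
all such metrics if the symmetric space has constant curvature. For every other
irreducible pair it is nonintegrable for almost all of them.
}\end{example}

\section{Integrable cases}

Let $U=\R\eta$, $|\eta|=1$, and write $u=\Phi\eta$. Put $Jw=\eta\times w$ and
$L=JB$. Then (\ref{uw}) is
\begin{equation}\label{one}
\dot w=\Phi Lw,\qquad \dot\Phi=-\langle w,Lw\rangle .
\end{equation}
We use the time substitution $d\tau=\Phi\,dt$ of \cite{FK,Jo}, but now $\Phi$ may
vanish. Let
$$
m(w)=\sup_{\tau\in\R}|e^{\tau L}w|^2\le\infty .
$$

\begin{theorem}\label{rankone}
Let $\dim U=1$, with $W$ and $B$ arbitrary.

{\rm (i)} The system is integrable and has the integrals
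$\langle BL^{2j}w,w\rangle$, $j\ge0$. Its solutions are $w=e^{\tau(t)L}w_0$,
$\Phi=\dot\tau$, where $\tau(0)=0$ and
\begin{equation}\label{newton}
\ddot\tau=-\frac12\,\frac{d}{d\tau}\,|e^{\tau L}w_0|^2 .
\end{equation}

{\rm (ii)} If $F>m(w_0)$, the trajectory is dense in an invariant torus (possibly a
point) on which the motion has the form (\ref{tori}).

{\rm (iii)} Almost every other initial point is periodic or an equilibrium.
\end{theorem}

\pf (i) The formulas for the solutions follow by substitution in (\ref{one}). The
operator $BL^{2j}$ is symmetric and $BL^{2j+1}$ is skew-symmetric, which gives the
integrals. Let $L\ne0$ and $N=\dim W$. The complex matrices that are polynomial in
$L$ on each Jordan block form a commutative algebra with a cyclic vector. Choose a
basis $L_1=L,L_2,\dots,L_N$ of this algebra. The fields $L_iw$ commute and are
generically independent, so the dual coframe $\vartheta_1,\dots,\vartheta_N$ is
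rational and closed. The forms $dF,\vartheta_2,\dots,\vartheta_N$ satisfy
(\ref{quad}).

(ii) The orbit $e^{\tau L}w_0$ is bounded, so its closure is a torus with a linear
flow $d\varphi/d\tau=\omega$. On this torus $|w|^2\le m(w_0)<F$. The graph of
$\Phi=\pm\sqrt{F-|w|^2}$ over it, with the sign of $\Phi(0)$, is the required torus.

(iii) For each $w_0$ at most two values of $\Phi$ give $F=m(w_0)$, so we may assume
$F<m(w_0)$. The flow preserves volume and spheres. By Poincar\'e's theorem we may
also assume that the initial point is recurrent as $t\to+\infty$.

Suppose that it is neither periodic nor an equilibrium. A solution of
(\ref{newton}) whose velocity vanishes twice is periodic or constant, so $\tau(t)$
is eventually monotone. If it had a finite limit, the trajectory would tend to an
equilibrium, contradicting recurrence. So, say, $\tau\to+\infty$. Then
$|e^{\tau L}w_0|^2\le F$ for $\tau\ge0$. Hence $w_0=w'+w''$, where $e^{\tau L}w'$ is
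quasi-periodic and $e^{\tau L}w''\to0$. Recurrence forces $w''=0$. But a
quasi-periodic function has the same supremum on a half-line as on $\R$, so
$m(w_0)\le F$, a contradiction. \qed

\begin{remark}{\rm
The definiteness and the inequality assumed in \cite{Jo} imply $F>m(w_0)$. So, for
$\dim U=1$, the products of spheres found there are unions of tori (\ref{tori}),
whatever the dimensions of the blocks. On the other hand, if $L$ is not semisimple
with imaginary spectrum, then $m=\infty$ almost everywhere and almost all
trajectories are periodic.
}\end{remark}

\noindent{\it Proof of the first part of Theorem \ref{main}.}
Under (A) and (B) the system (\ref{uw}) is a direct product. The blocks with
$U_k=0$ and the part of $U$ orthogonal to all the $U_k$ are constant. Each line
$\ell$ among the $U_k$ gives a factor on $\ell+\sum_{U_k=\ell}W_k$, which is
integrable by Theorem \ref{rankone}. Each remaining factor lives on $U_k+W_k$, with
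$W_k$ round of dimension $r\ge3$.

By (\ref{round}), after rescaling time such a factor is the system (\ref{uw}) for
$D=so(r+1)$, $U=so(r)$. Let $B_k=\mathrm{diag}(\beta_1,\dots,\beta_r)$ with distinct
nonzero $\beta_i$. Then $B$ is the Manakov operator
$$
E_i\wedge E_j\mapsto\frac{b_i-b_j}{a_i-a_j}\,E_i\wedge E_j,\qquad
a=(\beta_1^{-1},\dots,\beta_r^{-1},0),\quad b=(1,\dots,1,0).
$$
For distinct $a_i$ the Euler equations of such an operator have a complete
involutive set of polynomial integrals \cite{Man,MF}; see also \cite{BAB} for this
choice of $b$. Thus an open set of $B_k$ is integrable, and by Lemma \ref{limit} all
$B_k$ are. It remains to apply Example \ref{methods}. \qed

\section{Nonintegrable cases}

By Lemma \ref{limit}, it is enough to derive (A) and (B) from the following
assumption, which is in force throughout this section: {\it the system (\ref{uw}) is
integrable for all complex symmetric $B_1,\dots,B_n$.}

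Lemma \ref{key} applies with $Y=W_k$. So (\ref{identity}) holds for $e,f,g\in W_k$
whenever $f,g$ are orthogonal eigenvectors of $R_e$ with positive eigenvalues. We
also need a consequence of it. For $e\in W_k$ we have $R_eW_k=U\times e$, and
\begin{equation}\label{second}
(x\times y)\times e=0\qquad\text{for all } x,y\in U\times e .
\end{equation}
Indeed, $\langle(x\times y)\times e,h\rangle=\langle(e\times h)\times x,y\rangle$.
Take $x\ne y$ and $h$ from an orthonormal eigenbasis of $R_e$ in $W_k$. If $R_eh=0$,
then $e\times h=0$. Otherwise one of $x,y$ differs from $h$, and it is annihilated
by $e\times h$ because of (\ref{identity}).

\begin{lemma}\label{split}
Each block is an orthogonal sum of round subspaces and a subspace annihilated by $U$.
\end{lemma}

\pf It suffices to find a round subspace in every invariant $W'\subset W_k$ with
$U\times W'\ne0$. Rescale the product so that the maximum of $|x\times y|$ over
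orthonormal pairs in $W'$ is 1. Call a plane {\it maximal} if the maximum is
attained on it.

Let $\Pi$ be a maximal plane, and let $\Pi^\perp$ be its complement in $W'$. For
every orthonormal basis $e,f$ of $\Pi$ we have $R_ef=f$, since $f$ maximizes the
quadratic form of $R_e$. Expanding $x\in\Pi^\perp$ in eigenvectors of $R_e$ and
using (\ref{identity}), we get
\begin{equation}\label{cross}
(e\times x)\times f=0,\qquad\text{that is,}\qquad
\langle e\times x,f\times y\rangle=0\quad\text{for all }y\in W' .
\end{equation}
Applying this also to $f,e$ and to $e\pm f$, we see that $S=R_e|_{\Pi^\perp}$ is the
same for all unit $e\in\Pi$.

Let $Sg=\sigma g$, where $|g|=1$ and $\sigma>0$. We claim that $\sigma=1$. Put
$\eta=e\times f$. Then $\eta\times e=f$, and $\eta\times g=0$ by (\ref{identity}).
Write $R_ge=\sigma e+v$. Then $v$ is orthogonal to $e$ and $g$, and to $f$ by
(\ref{cross}). If $h\perp g$ is an eigenvector of $S$ with positive eigenvalue, then
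$\langle R_ge,h\rangle=\langle(e\times g)\times h,g\rangle=0$ by (\ref{identity}).
So $v\in\ker S$, and $f\times v=0$. Now consider
$$
x=\eta\times(e+g)=f,\qquad y=(e\times g)\times(e+g)=\sigma(g-e)-v .
$$
We have $x\times y=\sigma(f\times g+\eta)$. Formula (\ref{second}) at the point
$e+g$, together with (\ref{cross}), gives
$$
0=(f\times g+\eta)\times(e+g)=f-R_gf .
$$
Hence $\sigma=|f\times g|^2=\langle R_gf,f\rangle=1$.

Let $Z=\Pi+S\Pi^\perp$. We have shown that, for each unit $e\in\Pi$, the operator
$R_e$ on $W'$ is the orthogonal projection to $Z\cap e^\perp$. So every plane in $Z$
through $e$ is maximal, and it leads to the same space $Z=\R e+R_eW'$. Hence $R_x$
is the projection to $Z\cap x^\perp$ for every unit $x\in Z$. In particular
$U\times x\subset Z$, so $Z$ is invariant. For orthonormal $x,y\in Z$, the element
$x\times y$ sends $x$ to $y$ and $y$ to $-x$. By (\ref{identity}) it annihilates
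their complement in $Z$. This is (\ref{round}). \qed

\begin{lemma}\label{pairs}
Let $Z,Z'$ be orthogonal round subspaces, each contained in a block. Then either
$U_Z\perp U_{Z'}$, or $Z$ and $Z'$ are planes and $U_Z=U_{Z'}$.
\end{lemma}

\pf First let $\dim Z'\ge3$. Take orthonormal $e,f\in Z$, and write
$e\times f=\lambda\eta$ with $\lambda=\sqrt c$. Let $u_0\in U$ satisfy
$u_0\times e=0$. For $B=\pr_{\R e}+i\,\pr_{Z'}$ we have the solution
$$
w=e+\rho f\cos\lambda t,\qquad u=u_0-\rho\eta\sin\lambda t .
$$
Let $J_0,J_1\in so(Z')$ be the actions of $u_0$ and $\eta$. The $Z'$-component of the
variational equation is
$$
\dot x=i\,(J_0-\rho J_1\sin\lambda t)\,x .
$$
Here $M_1=-\rho J_1/2$, and $M_0=iJ_0$ is Hermitian. The matrix $M_0'$ is the
orthogonal projection of $M_0$ to the commutant of $J_1$. Letting $\rho\to0$ in
Lemma \ref{floquet}, we see that $M_0$ and $M_0'$ have the same eigenvalues, hence
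the same Hilbert--Schmidt norm. So $M_0=M_0'$, that is, $[J_0,J_1]=0$.

The same holds if $u_0\times f=0$. The vectors $u_0$ of these two kinds span $U$
together with $\eta$, because $(e\times Z)\cap(f\times Z)=\R\eta$. So $J_1$ is
central in $so(Z')$, and $J_1=0$. Thus $e\times f\perp U_{Z'}$ for all $e,f\in Z$,
as required.

Now let $Z,Z'$ be planes whose lines $U_Z,U_{Z'}$ are neither equal nor orthogonal.
Span these lines by unit vectors $a,a'$ with $\gamma=\langle a,a'\rangle\in(0,1)$.
Take unit vectors $e\in Z$, $e'\in Z'$. Choose $B$ preserving $Z$ and $Z'$ so that
$$
Be\perp e,\quad e\times Be=-a,\qquad Be'\perp e',\quad e'\times Be'=-a' .
$$
The subspace $w=xe+x'e'$ is invariant under (\ref{uw}), and on it
$$
\dot x=\langle a,u\rangle x,\qquad \dot x'=\langle a',u\rangle x',\qquad
\dot u=-x^2a-x'^2a' .
$$
This system has a solution lying on an ellipse:
$$
x=x'=\frac{\sech t}{\sqrt{1+\gamma}},\qquad u=-\frac{\tanh t}{1+\gamma}\,(a+a').
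$$
The variations $\delta x=-\delta x'=xq$, $\delta u=p(a-a')$ form a subsystem
$\dot q=(1-\gamma)p$, $\dot p=-2x^2q$. So
$$
\ddot q+\nu(\nu+1)\sech^2t\;q=0,\qquad
\nu(\nu+1)=2\,\frac{1-\gamma}{1+\gamma},\qquad 0<\nu<1 .
$$
In the variable $\tanh t$ this is the Legendre equation. Its local monodromies at
$\pm1$ are nontrivial unipotent matrices. Their fixed lines differ, since for
$\nu\notin\mathbb Z$ the solution $P_\nu$, regular at $1$, is singular at $-1$. Two
such matrices generate a Zariski dense subgroup of $SL(2,\C)$. This contradicts
Lemma \ref{VE}. \qed

\begin{lemma}\label{block}
{\rm (i)} If $Z,Z'$ are orthogonal round subspaces of the same block, then they are
planes and $U_Z=U_{Z'}$.

{\rm (ii)} A round subspace $Z\subset W_k$ with $\dim Z\ge3$ is equal to $W_k$.
\end{lemma}

\pf (i) By Lemma \ref{pairs} we only have to exclude $U_Z\perp U_{Z'}$. Take
$e\in Z$, $e'\in Z'$ with $c|e|^2=c'|e'|^2=1$, and unit vectors
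$f\in Z\cap e^\perp$, $f'\in Z'\cap e'^\perp$. Then $f\pm f'$ are orthogonal
eigenvectors of $R_{e+e'}$ with eigenvalue 1. But
$$
\big((e+e')\times(f+f')\big)\times(f-f')=c'e'-ce\ne0,
$$
contrary to (\ref{identity}).

(ii) Suppose $Z\ne W_k$. By (i) and the proof of Lemma \ref{split}, the complement
of $Z$ in $W_k$ is annihilated by $U$. Let $v$ be a unit vector in it, so that
$v\times D=0$. Rescale time to have $c=1$, and take orthonormal $e,f,g\in Z$. Put
$$
Bz=-\langle z,e\rangle(f-v)-\langle z,f-v\rangle e-\langle z,g\rangle g .
$$
Then
$$
\xi=f+v+e\cos\psi-(e\times f)\sin\psi,\qquad \dot\psi=\cos\psi,
$$
is a solution, with $B\xi=-(f-v)\cos\psi$. The variations
$z=qg+p\,f\times g+r\,e\times g$ form a subsystem
$$
\dot q=-p\cos\psi,\qquad \dot p=(\cos\psi-1)q,\qquad \dot r=-q\cos\psi .
$$
The first two equations give
$$
\frac{d^2q}{d\psi^2}=\Big(\frac1{\cos\psi}-1\Big)q .
$$
At $\psi=\pm\pi/2$ the coefficient has a simple pole. So the local indices are $0$
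and $1$, a logarithm occurs, and the local monodromy is a nontrivial unipotent
matrix. Its fixed line is spanned by the holomorphic solution vanishing at that
point. The coefficient is nonnegative on $(-\pi/2,\pi/2)$, so by convexity no
nonzero solution vanishes at both ends. The two fixed lines therefore differ, and
the Galois group is $SL(2,\C)$. This contradicts Lemma \ref{VE}. \qed

\noindent{\it Proof of the second part of Theorem \ref{main}.}
Decompose the blocks by Lemma \ref{split}. By Lemma \ref{block}, either $W_k$ is
round, or all its round summands are planes with the same line $U_Z$. This is (A).
In both cases $U_k=U_Z$ for each round summand $Z$ of $W_k$, and $U_k=0$ if there is
no such summand. So Lemma \ref{pairs} gives (B). \qed

\section{Two-dimensional blocks}

We now keep two of the assumptions of \cite{Jo} and obtain a statement about each
individual metric. Call a block {\it active} if $U_k\ne0$ and $B_k$ is not a
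multiple of the identity.

\begin{theorem}
Let $\dim U$ be arbitrary. Suppose that each block with $U_k\ne0$ is a plane on
which $B_k$ is positive definite. If the lines $U_k$ of the active blocks are
pairwise equal or orthogonal, then (\ref{uw}) is integrable. Otherwise the flow has
a horseshoe, and hence positive topological entropy, on every sphere $F=const>0$.
\end{theorem}

\pf An inactive block does not contribute to $\dot u$. It is constant, or it
rotates with an angular velocity linear in $u$. So the first statement follows from
Theorem \ref{rankone} and Example \ref{methods}.

Suppose that $W_1,W_2$ are active, and that $U_1,U_2$ are neither equal nor
orthogonal. Restrict the system to $U_1+U_2+W_1+W_2$. For $k=1,2$ let $e_k,e_k'$ be
an orthonormal eigenbasis of $B_k$, with eigenvalues $b_k<b'_k$. On the level
$\langle B_kw_k,w_k\rangle=c_k>0$ write
$$
w_k=\sqrt{c_k/b_k}\,\cos\frac{x_k}2\;e_k+\sqrt{c_k/b'_k}\,\sin\frac{x_k}2\;e'_k ,
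$$
and put
$$
a_k=2\sqrt{b_kb'_k}\;e_k\times e_k',\qquad
\epsilon_k=\frac{c_k}4\Big(\frac1{b_k}-\frac1{b'_k}\Big).
$$
Then (\ref{uw}) becomes
$$
\dot x_k=\langle a_k,u\rangle,\qquad
\dot u=\epsilon_1a_1\sin x_1+\epsilon_2a_2\sin x_2 .
$$
With $u=p_1a_1+p_2a_2$, this is a finite cover of the Hamiltonian system on
$T^*\mathbb T^2$ with Hamiltonian
$\frac12|u|^2+\epsilon_1\cos x_1+\epsilon_2\cos x_2$. The positive numbers
$\epsilon_k$ are values of integrals, so we are free to choose them. Take
$\epsilon_1=|a_1|^{-2}$ and $\epsilon_2=\epsilon$ small, and put
$\kappa=\langle a_1,a_2\rangle/|a_1|^2\ne0$. The function
$I=\frac12\dot x_1^2+\cos x_1$ satisfies
$$
\dot I=\epsilon\langle a_1,a_2\rangle\,\dot x_1\sin x_2 .
$$

For $\epsilon=0$ the quantity $\nu=\dot x_2-\kappa\dot x_1$ is an integral, and it
can take any value since $a_1,a_2$ are independent. For $\nu\ne0$ there is a
hyperbolic periodic orbit $x_1=0$, with homoclinic orbits
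$$
x_1=4\arctan e^t,\qquad x_2=\phi+\nu t+\kappa x_1 .
$$
If $\nu>2|\kappa|$, then $\dot x_2>0$ near these orbits. So $x_2$ can serve as time
on the energy level, and we have a periodic perturbation of a planar system. Its
Melnikov function is
$$
\mathcal M(\phi)=\langle a_1,a_2\rangle\;\mathrm{Im}\Big(e^{i\phi}
\int_{-\infty}^{\infty}\dot x_1\,e^{i\kappa x_1}e^{i\nu t}\,dt\Big).
$$
The integral is the Fourier transform of a nonzero, exponentially decaying function.
It is therefore analytic in $\nu$, and nonzero for some $\nu>2|\kappa|$. For such
$\nu$ the function $\mathcal M$ has simple zeros. By Melnikov's theorem, simple
zeros give transversal homoclinic orbits for small $\epsilon>0$, and hence a
horseshoe in the energy level (see \cite{HM}). This horseshoe lies on one sphere
$F=const$. Since (\ref{uw}) is homogeneous, there is one on every sphere. \qed

\begin{remark}{\rm
The same orthogonality condition governs the existence of polynomial \cite{KT} and
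rational \cite{Co} integrals for natural systems on a torus with a trigonometric
polynomial potential.
}\end{remark}

\end{document}
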